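\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\newtheorem{defA}[thmA]{Definition}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\mc}{\mathcal}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\llangle}{\langle\hspace{-.7mm}\langle}
\newcommand{\rrangle}{\rangle\hspace{-.7mm}\rangle}

\begin{document}

\title[Equationally noetherian families without JSJ decompositions]{Homomorphisms to acylindrically hyperbolic groups: Equationally noetherian families without JSJ decompositions}
\author{Claude}
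\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Groves and Hull that a uniformly acylindrically hyperbolic family of groups is equationally noetherian provided its non-divergent sequences of homomorphisms factor through their limits. The proof works with a single maximal counterexample. It uses no JSJ decomposition, no shortening quotients and no descending chain condition. We include the applications to free products and to relatively hyperbolic groups.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the following question. Given a family $\mc G$ of groups, when is every system of equations equivalent, in all members of $\mc G$ at once, to a finite part of itself? For a finitely generated free group $F$ and $R\subseteq F$, let $V(R)$ be the set of homomorphisms $F\to\Gamma$, with $\Gamma\in\mc G$, which kill $R$.

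\begin{defA}[\cite{GH}]\label{d:en}
The family $\mc G$ is \emph{equationally noetherian} if for all such $F$ and $R$ there is a finite $R_0\subseteq R$ with $V(R_0)=V(R)$.
\end{defA}

For a single finitely generated group, allowing coefficients in the equations gives the same notion. Sela established this property for torsion-free hyperbolic groups \cite{Sela7} and for free products of groups which have it \cite{Sela10}. His method was extended to toral relatively hyperbolic groups by Groves \cite{Gro}, and to hyperbolic groups with torsion by Weidmann and Reinfeldt \cite{WR}. Groves and Hull then found a general theorem behind these results. It applies to families acting on hyperbolic spaces with common hyperbolicity and acylindricity constants (Definition \ref{d:uah}). In its statement $\omega$ is a fixed non-principal ultrafilter; the other terms are recalled in Section \ref{s:max}.

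\begin{thmA}[{\cite[Theorem B]{GH}}]\label{t:main}
Let $\mc G$ be a uniformly acylindrically hyperbolic family. Assume that in every non-divergent sequence $(\eta_i)$ of homomorphisms from a finitely generated group to members of $\mc G$, the map $\eta_i$ factors through the limit map $\omega$--almost surely. Then $\mc G$ is equationally noetherian.
\end{thmA}

Our purpose is to give a simpler proof of Theorem \ref{t:main}. For completeness we also derive its two applications in \cite{GH}, with equational noetherianity understood as in Definition \ref{d:en}.

\begin{corA}\label{c:free}
The finite free products of members of an equationally noetherian family form an equationally noetherian family.
\end{corA}

\begin{thmA}\label{t:relhyp}
A group which is hyperbolic relative to finitely many equationally noetherian subgroups is equationally noetherian.
\end{thmA}

The only earlier proof of Theorem \ref{t:main} known to us is the original one. Its central difficulty is that one has to shorten a homomorphism by arbitrarily many automorphisms of the limit group, although the homomorphism satisfies only some of the relations of that group. Groves and Hull use acylindrical accessibility and the theory of \cite{GL} to build a JSJ decomposition, show that a refinement of it displays all the relevant automorphisms, and approximate this refinement by finitely presented groups. They then iterate the construction of shortening quotients. A descending chain condition is needed both to stop the iteration and to prove that the abelian edge groups are finitely generated. The shortening argument itself is imported from \cite{WR}.

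We replace this by three steps.
\begin{enumerate}
\item Zorn's Lemma gives a counterexample none of whose proper quotients is a counterexample (Proposition \ref{p:max}). Shortening can then never leave this one group, so there is nothing to iterate.
\item \emph{Finitely many} automorphisms coming from splittings can always be lifted together to finitely presented approximations (Proposition \ref{p:stable}). The splittings may cross, and their edge groups may be infinitely generated. This is the main new point.
\item There are only countably many such automorphisms. We minimize the $j$th homomorphism under the first $j$ of them. The resulting sequence cannot diverge, because any divergent sequence is shortened by finitely many of them (Proposition \ref{p:short}). So we never need one splitting which displays them all.
\end{enumerate}

In Section \ref{s:prelim} we collect background. Section \ref{s:max} constructs the maximal counterexample, and Section \ref{s:limits} describes limiting actions on $\R$--trees. Propositions \ref{p:stable} and \ref{p:short} are proved in Section \ref{s:tame}. Theorem \ref{t:main} and Corollary \ref{c:free} follow in Section \ref{s:proof}, and Theorem \ref{t:relhyp} in Section \ref{s:relhyp}.

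\begin{rem}
Apart from standard facts about hyperbolic spaces, trees and measured foliations, the proof of Theorem \ref{t:main} quotes two results: Linnell's accessibility theorem and Guirardel's form of the Rips machine. Both are also used in \cite{GH}. We use no lemma from \cite{GH} or \cite{WR}, and we prove the shortening statement in full.

Several ideas are borrowed. Limiting $\R$--trees go back to Bestvina and Paulin \cite{Bes,Pau}, and Lemma \ref{l:arcs} is a variant of the stability lemmas in \cite{RS,WR,GH}. The shortening moves are those of Rips and Sela \cite{RS}, and the use of finitely presented approximations is due to Sela; see \cite{Sela7,WR}. Extremal choices of limit groups occur in the proofs of the chain conditions in \cite{Sela7,JS,GH}; our use of Zorn's Lemma imitates Cohen's theorem on noetherian rings \cite{Coh}. Bestvina and Feighn \cite{BF} work with twists in all splittings at once for limit groups over free groups, where the noetherian property is known in advance from linearity. The deductions of Corollary \ref{c:free} and Theorem \ref{t:relhyp} are condensed from \cite{GH}.
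\end{rem}

\section{Preliminaries}\label{s:prelim}

All splittings are non-trivial. Arcs are non-degenerate, and stabilizers of arcs, paths and tripods are pointwise. A homomorphism is \emph{a conjugation on} a subgroup if it agrees there with an inner automorphism.

\begin{defn}\label{d:uah}
A family $\mc G$ of groups $\Gamma$, each acting isometrically on a geodesic space $X_\Gamma$, is \emph{uniformly acylindrically hyperbolic} if there are $\delta>0$ and functions $R_\e,N_\e$ as follows. Every $X_\Gamma$ is $\delta$--hyperbolic, and if $x,y\in X_\Gamma$ satisfy $d(x,y)\ge R_\e$, then at most $N_\e$ elements of $\Gamma$ move both $x$ and $y$ by at most $\e$.
\end{defn}

In \cite{GH} one of the actions is also required to be non-elementary; we do not need this. We fix such a family, and call a constant \emph{uniform} if it depends only on $\delta,R_\e,N_\e$.

For a loxodromic $g\in\Gamma$, let $E(g)$ be the stabilizer of the pair $\{g^{\pm\infty}\}\subseteq\partial X_\Gamma$. This group is virtually cyclic \cite[Lemma 6.5]{DGO}. Its elements $h$ of infinite order are loxodromic, with $E(h)=E(g)$. It contains every element which commutes with a non-zero power of $g$, and every $h$ with $E(hgh^{-1})=E(g)$.

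\begin{lem}\label{l:axis}
There is a uniform $\kappa$ such that the following hold for every loxodromic $g\in\Gamma\in\mc G$.
\begin{enumerate}
\item There are a $(1,\kappa)$--quasi-geodesic $A\colon\R\to X_\Gamma$ joining $g^{\pm\infty}$ and numbers $\tau(h)$, for $h\in E(g)$, such that $d(hA(t),A(\pm t+\tau(h)))\le\kappa$ for all $t$. The sign is $+$ exactly when $h$ fixes $g^{+\infty}$.
\item $d(x,A)\le\kappa\, d(x,gx)+\kappa$ for all $x\in X_\Gamma$.
\item $E(g)$ has a normal infinite cyclic subgroup $Z(g)$ of index at most $\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
Two boundary points are joined by a $(1,20\delta)$--quasi-geodesic \cite[Remark 2.16]{KB}, and any two such stay uniformly close after a shift of parameter. This gives (1).

The stable translation length of $g$ has a positive uniform lower bound \cite[Lemma 2.2]{Bow}. So for a uniform $n$, the element $g^n$ shifts $A$ so far that every geodesic $[x,g^nx]$ passes uniformly close to $A$. This gives (2).

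If $h\in E(g)$ has finite order and fixes $g^{+\infty}$, then iterating (1) bounds $|\tau(h)|$ uniformly. Thus $h$ moves all points of $A$ a uniformly bounded distance, and acylindricity bounds the orders of the finite subgroups of $E(g)$. This leaves finitely many isomorphism types for $E(g)$, and (3) follows.
\end{proof}

\begin{thm}[Linnell \cite{Lin}; see also \cite{Wei}]\label{t:linnell}
Let $m\ge1$. Every finitely generated group is the fundamental group of a finite graph of groups whose edge groups have order at most $m$, and whose vertex groups are finitely generated and do not split over subgroups of order at most $m$.
\end{thm}

\section{Equationally noetherian families and maximal counterexamples}\label{s:max}

Let $G$ be a group with finite generating set $S$. For $\phi\colon G\to\Gamma\in\mc G$ put
\[
\|\phi\|=\inf_{x\in X_\Gamma}\max_{s\in S}d(x,\phi(s)x).
\]
A sequence $(\phi_i\colon G\to\Gamma_i)$ is \emph{divergent} if $\lim^\omega\|\phi_i\|=\infty$. It induces a homomorphism from $G$ to the ultraproduct $\Gamma_\omega=\prod\Gamma_i/\omega$. The image is the \emph{limit group}, and the map onto it is the \emph{limit map}.

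Conversely, write $G=F/N$ with $F$ free on $S$. Every homomorphism $\phi\colon G\to\Gamma_\omega$ is induced by a sequence $(\phi_i\colon F\to\Gamma_i)$, which is unique off an $\omega$--null set. We say that $\phi$ \emph{lifts} if it comes from a homomorphism $G\to\prod\Gamma_i$, or equivalently if $\phi_i$ kills $N$ $\omega$--almost surely. If $\mc G$ is equationally noetherian then every such $\phi$ lifts.

\begin{lem}\label{l:lift}
Suppose that $G$ is finitely presented relative to finitely generated subgroups $P_1,\dots,P_n$. If $\phi\colon G\to\Gamma_\omega$ lifts on each $P_a$, then $\phi$ lifts.
\end{lem}

\begin{proof}
The group $G$ is the quotient of $F*P_1*\dots*P_n$ by finitely many relations. Lift $\phi$ on each free factor. The relations then hold in $\omega$--almost every coordinate, and in the other coordinates we use the trivial map.
\end{proof}

\begin{prop}\label{p:max}
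Suppose that $\mc G$ is not equationally noetherian, and let $m\ge1$. There are a finitely generated group $H=F/N$, which does not split over a subgroup of order at most $m$, and homomorphisms $\phi_j\colon F\to\Gamma_j\in\mc G$, with the following properties.
\begin{enumerate}
\item No $\phi_j$ kills $N$, but each element of $N$ is killed by all but finitely many $\phi_j$. In particular $H$ is not finitely presented.
\item Let $\phi\colon H\to\Gamma_\omega$ be induced by any subsequence of $(\phi_j)$. If $\psi\colon H\to\Gamma_\omega$ does not lift, and is conjugate to $\phi$ on each finite subgroup of $H$, then $\psi$ is injective.
\end{enumerate}
\end{prop}

\begin{proof}
Call a normal subgroup $N'$ of a finitely generated free group $F'$ \emph{bad} if $V(R)\ne V(N')$ for every finite $R\subseteq N'$. By assumption some $F'$ has a bad subgroup. The union $U$ of a chain of bad subgroups is bad: a finite $R\subseteq U$ lies in a member $N'$ of the chain, and $V(R)\supsetneq V(N')\supseteq V(U)$. So there is a maximal bad subgroup $N'$. Put $L=F'/N'$.

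Choosing homomorphisms which kill the first $i$ elements of $N'$ but not all of $N'$, we obtain a map $\theta\colon L\to\Gamma_\omega$ which does not lift. On the other hand,
\begin{equation}\label{e:max}
\text{every non-injective map from $L$ to an ultraproduct of groups in $\mc G$ lifts.}
\end{equation}
Indeed, the preimage $N''\subseteq F'$ of its kernel is not bad, so $V(N'')=V(R)$ for a finite $R\subseteq N''$. A sequence inducing the map kills $R$, and hence $N'$, $\omega$--almost surely.

Decompose $L$ as in Theorem \ref{t:linnell}. By Lemma \ref{l:lift}, $\theta$ fails to lift on some vertex group $H=F/N$. Extend the generating set of $H$ to one of $L$, and let $(\theta_i)$ be a sequence inducing $\theta$, defined on the corresponding free group. Pass to a subsequence in which $\theta_j$ kills the first $j$ relations of $L$ but does not kill $N$. The restrictions $\phi_j=\theta_j|_F$ satisfy (1).

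In (2), the map $\phi$ extends to $L$ by construction. Since $\psi$ is conjugate to $\phi$ on the incident edge groups, $\psi$ also extends to $L$: keep the other vertex groups as they are, and multiply the edge letters by the conjugating elements. This extension does not lift, so it is injective by \eqref{e:max}.
\end{proof}

\section{Limit actions and the Rips machine}\label{s:limits}

In this section $(\psi_i\colon F\to\Gamma_i)$ is a divergent sequence and $H\le\Gamma_\omega$ is its limit group.

\subsection{The limiting tree}
Put $\lambda_i=\|\psi_i\|$, and choose $o_i\in X_{\Gamma_i}$ moved at most $\lambda_i+1$ by each generator. The ultralimit $T_\omega$ of the pointed spaces $(X_{\Gamma_i},d/\lambda_i,o_i)$ is an $\R$--tree. The group
\[
\Gamma_\lambda=\{(g_i)\in\Gamma_\omega\mid {\lim}^\omega\, d(o_i,g_io_i)/\lambda_i<\infty\}
\]
acts on it and contains $H$. Every point is moved at least $1$ by some generator of $H$. Hence $H$ has no fixed point, and has a unique minimal subtree $T$.

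Call $g=(g_i)\in\Gamma_\omega$ \emph{loxodromic} if $g_i$ is so $\omega$--almost surely. Let $E(g)$ and $Z(g)$ be the ultraproducts of the $E(g_i)$ and the $Z(g_i)$. Then $Z(g)$ is an abelian normal subgroup of finite index in $E(g)$, and its non-trivial elements are loxodromic. Each element of $E(g)$ centralizes or inverts it. For $k=(k_i)$ in the ultrapower $\Z_\omega$ we write $g^k=(g_i^{k_i})$.

\begin{lem}\label{l:arcs}
There is a uniform $K$ such that the following hold.
\begin{enumerate}
\item If a loxodromic $g\in\Gamma_\lambda$ fixes a point of $T_\omega$, then its fixed set is a line $\ell_g$. The group $E(g)\cap\Gamma_\lambda$ preserves $\ell_g$, and an element reverses $\ell_g$ exactly when it inverts $Z(g)$. Every translation of $\ell_g$ is induced by $g^k$ for some $k\in\Z_\omega$.
\item A subgroup of $\Gamma_\lambda$ which fixes an arc and has more than $K$ elements contains a loxodromic element.
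\item If $h\in\Gamma_\lambda$ fixes an arc of $\ell_g$, then $h\in E(g)$, and so $h$ fixes $\ell_g$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Apply Lemma \ref{l:axis} to $g_i$. The quasi-geodesics $A_i$ converge to a line which contains every fixed point of $g$. Thus $\tau(g_i)=o(\lambda_i)$, and $g$ fixes this line. As $k$ runs through $\Z$, the numbers $\tau(g_i^k)$ are unbounded in both directions and change in steps of size $o(\lambda_i)$. The assertions follow.

(2) Let $I$ be an arc, the limit of geodesics $[x_i,y_i]$, and let $p_i,q_i$ cut $[x_i,y_i]$ into thirds. If $h$ fixes $I$, then $h_i$ moves $x_i$ and $y_i$ by $o(\lambda_i)$. Since quadrilaterals are thin, $h_i$ acts on the middle half of $[x_i,y_i]$ as a shift of size $o(\lambda_i)$, up to an error $O(\delta)$. Shifts add under composition, so a commutator of two such elements moves $p_i$ and $q_i$ by $O(\delta)$. The same is true of $h$ if it is not loxodromic. Indeed, a larger shift makes $d(p_i,h_i^2p_i)-d(p_i,h_ip_i)$ a large multiple of $\delta$, which forces $h_i$ to be loxodromic \cite[Chapitre 9, Lemme 2.2]{CDP}. By acylindricity, the stabilizer of $I$ has at most $K$ elements which are commutators or are not loxodromic, for a uniform $K$.

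(3) By the previous sentence, two of the commutators $[h,g^n]$ with $0\le n\le K$ are equal. So $h$ commutes with a non-zero power of $g$.
\end{proof}

In particular, if $\ell_g$ and $\ell_h$ share an arc, then $\ell_g=\ell_h$ and $E(g)=E(h)$.

\subsection{Decomposing the tree}
A \emph{transverse covering} of $T$ is an $H$--invariant family of non-degenerate closed subtrees, called \emph{pieces}, such that two pieces share at most one point and each arc is covered by finitely many pieces. Its \emph{skeleton} has a vertex for each piece $Y$, a vertex for each point $x$ lying in more than one piece, and an edge $(x,Y)$ whenever $x\in Y$. The skeleton is a simplicial tree, on which $H$ acts minimally \cite[Lemmas 1.5 and 1.15]{Gui}. We write $H_Y$ for the setwise stabilizer of $Y$.

An arc is \emph{unstable} if some subarc has a larger stabilizer. The following is the Main Theorem of \cite{Gui} in the case where unstable arcs have finite stabilizers, with the simplicial parts cut into their edges.

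\begin{thm}[Guirardel]\label{t:rips}
Let a finitely generated group $H$ act minimally and non-trivially on an $\R$--tree $T$. Suppose that unstable arcs have finite stabilizers, and that the stabilizers of any decreasing sequence of arcs are eventually constant. Then either $H$ splits over the stabilizer of an unstable arc or of an infinite tripod, or $T$ has a transverse covering in which each piece is an arc, a line, or of Seifert type.
\end{thm}

Here $Y$ is of \emph{Seifert type} if the action of $H_Y$ on $Y$, modulo its kernel, is dual to an arational measured foliation on a compact $2$--orbifold $\Sigma$. We reserve the term for pieces which are not lines. We use the following standard consequences of arationality. The orbifold has no mirrors, its boundary lies in leaves, and the other leaves are dense. Modulo the kernel, arc stabilizers are trivial, and the non-trivial point stabilizers are the stabilizers of the boundary components and cone points of the universal cover $\widetilde\Sigma$.

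A \emph{linear piece} is a non-degenerate set $\ell_g\cap T$, with $g\in H$ loxodromic. An action on a simplicial tree is \emph{acylindrical} if the stabilizers of paths of some fixed length have bounded order. A subgroup $M\le H$ is \emph{almost malnormal} if $hMh^{-1}\cap M$ is finite for all $h\in H\smallsetminus M$.

\begin{prop}\label{p:cover}
Suppose that $H$ is not finitely presented and does not split over a subgroup of order at most $2K$. Then $T$ has a transverse covering by linear pieces and pieces of Seifert type with kernel of order at most $K$. Moreover:
\begin{enumerate}
\item The skeleton is acylindrical and is not a point. Its edge stabilizers are virtually abelian, of order greater than $2K$.
\item If $Y=\ell_g\cap T$ is a linear piece, then $H_Y=H\cap E(g)$. This group is virtually abelian and almost malnormal, and its image in $\mathrm{Isom}(\ell_g)$ is finitely generated.
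\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{l:arcs}, tripods and unstable arcs have stabilizers of order at most $K$. So Theorem \ref{t:rips} applies and gives a transverse covering. A Seifert piece contains a tripod, so its kernel has order at most $K$.

The tree $T$ is not a single Seifert piece, since $H$ is not finitely presented. Nor is it a line: the kernel of the action would be finite, or else $H$ would lie in some $E(g)$, and in both cases $H$ would be finitely presented. So the skeleton is not a point. By minimality $H$ splits over each edge stabilizer, and these therefore have order greater than $2K$.

If a piece $Y$ is an arc or a line, its pointwise stabilizer has index at most $2$ in each incident edge stabilizer. It thus has more than $K$ elements, and $Y$ lies in a linear piece. Distinct linear pieces share at most one point. So do a linear piece and a Seifert piece, because an element fixing an arc of a Seifert piece preserves that piece and lies in its finite kernel. Hence the linear pieces and the Seifert pieces form a transverse covering. What we said about the skeleton applies to this covering too.

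Let $Y=\ell_g\cap T$. If $h\in H_Y$, then $\ell_{hgh^{-1}}$ and $\ell_g$ share an arc, so $h\in E(g)$. Thus $H_Y=H\cap E(g)$. If $hH_Yh^{-1}\cap H_Y$ is infinite, it contains a loxodromic element, so $E(hgh^{-1})=E(g)$ and again $h\in E(g)$. Since $H$ is finitely generated, $H_Y$ is generated by a finite set and finitely many incident edge stabilizers \cite[Lemma 1.11]{Gui}. These have finite image in $\mathrm{Isom}(\ell_g)$. This proves (2).

Edge stabilizers at Seifert pieces are finite or virtually cyclic, so all edge stabilizers are virtually abelian. Finally, a path of length $5$ in the skeleton contains a subpath $x,Y,x',Y',x''$, and its stabilizer fixes the arcs $[x,x']\subseteq Y$ and $[x',x'']\subseteq Y'$. If it contained a loxodromic $g$, we would have $Y=\ell_g\cap T=Y'$. So it has order at most $K$.
\end{proof}

\section{Tame automorphisms and the Shortening Argument}\label{s:tame}

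Let $H=F/N$, with $F$ free on a finite set $S$. For every $\alpha\in\Aut(H)$ fix an endomorphism $\widetilde\alpha$ of $F$ which induces it. For $\mc A\subseteq\Aut(H)$, the \emph{$\mc A$--orbit} of $\phi\colon F\to\Gamma$ is the set of all maps $\phi\circ\widetilde\alpha_1\circ\dots\circ\widetilde\alpha_n$ with $n\ge0$ and $\alpha_1,\dots,\alpha_n\in\mc A$.

\subsection{Tame automorphisms}
Call a subgroup of $H$ \emph{large} if it is virtually abelian, almost malnormal and not finitely generated. The next definition depends only on the abstract group $H$.

\begin{defn}\label{d:tame}
An automorphism $\alpha$ of $H$ is \emph{tame} if it is a conjugation on each finite subgroup, and $H$ has a cocompact acylindrical action on a simplicial tree, with virtually abelian edge stabilizers, as follows. The vertices are divided equivariantly into three types, every edge has exactly one endpoint of type {\rm(R)}, and the stabilizer $Q$ of a vertex satisfies the condition for its type:
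\begin{itemize}
\item[\rm(R)] $\alpha$ is a conjugation on $Q$.
\item[\rm(F)] The finitely generated subgroups of $Q$ are finitely presented, and the virtually abelian subgroups of $Q$ are finitely generated.
\item[\rm(A)] $Q$ is large, and there are $u\in H$ and $z\in Q$ such that $u^{-1}\alpha(g)u\in\langle z\rangle g$ for all $g\in Q$.
\end{itemize}
\end{defn}

\begin{lem}\label{l:large}
\begin{enumerate}
\item Two large subgroups with infinite intersection are equal.
\item In a tree as above, a virtually abelian subgroup which is not finitely generated fixes a vertex of type {\rm(R)} or {\rm(A)}.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $M,M'$ be the subgroups, and let $B$ be an abelian normal subgroup of finite index in $M$. As $B$ centralizes the infinite group $B\cap M'$, we have $B\le M'$. As $M$ normalizes $B$, we have $M\le M'$. Now use symmetry.

(2) Otherwise the subgroup fixes an end or preserves a line. Acylindricity then makes it finite or virtually cyclic.
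\end{proof}

\subsection{Invariant approximations}

\begin{prop}\label{p:stable}
Let $\mc A$ be a finite set of tame automorphisms, and let $R\subseteq N$ be finite. There is a finite $R'\subseteq N$ such that, whenever $\phi\colon F\to\Gamma$ kills $R'$, every member of its $\mc A$--orbit kills $R$.
\end{prop}

The idea is to cut $H$ along the trees one after another, until every automorphism is a conjugation on every part. Relations within a part are then automatically preserved.

Let $\mc A=\{\alpha_1,\dots,\alpha_r\}$, with trees $T_1,\dots,T_r$. Let $M_1,\dots,M_p$ represent the conjugacy classes of stabilizers of vertices of type (A) in these trees. Given subgroups $P_1,\dots,P_m$ of $H$, consider the natural surjection
\[
\widehat H=F*P_1*\dots*P_m*M_1*\dots*M_p\longrightarrow H,\qquad w\mapsto\bar w .
\]
For $g\in M_b\le H$, let $[g]$ be the corresponding element of the free factor $M_b$. A \emph{link} is a family of relations
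\[
t\,c\,t^{-1}=[\,\bar t\bar c\bar t^{-1}]\qquad(c\in C),
\]
where $t\in F$, and $C$ is a subgroup of some $P_a$ which is not finitely generated and satisfies $\bar t\,\overline C\,\bar t^{-1}\le M_b$ for some $b$. We call $C$ a \emph{link group}.

\begin{lem}\label{l:pres}
One can choose $P_1,\dots,P_m$ so that every $\alpha\in\mc A$ is a conjugation on every $P_a$, and $H$ is the quotient of $\widehat H$ by a finite set $R_0$ of relations and finitely many links.
\end{lem}

\begin{proof}
We deal with $\alpha_1,\dots,\alpha_r$ in turn, keeping each $P_a$ finitely generated relative to its link groups. We may always add to $R_0$ a relation which holds in $H$. In this way any element can be replaced by an element of $F$, and any finitely presented free factor can be eliminated. Note also that a family of the above form with $C$ finitely generated follows from finitely many of its members.

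Start with $P_1=H$. Let $R_0$ identify each $s\in S$ with its image in $P_1$, and take the links with $C=M_b$ and $t=1$.

Suppose that $\alpha_1,\dots,\alpha_{l-1}$ have been dealt with, and let $P$ be one of the $P_a$. Its link groups are elliptic in $T_l$ by Lemma \ref{l:large}. So $P$ acts cocompactly on a subtree of $T_l$ containing a fixed vertex for each of them. This gives a finite graph of groups for $P$. Each vertex group is finitely generated relative to the incident edge groups and those link groups which are conjugate into it \cite[Lemma 1.12]{Gui}. Replace the factor $P$ by the vertex groups and stable letters, impose the edge relations, and conjugate each link group into a vertex group by changing $t$. Now consider a vertex group $U$.

If $U$ has type (F), its edge groups are finitely generated and it contains no link group. So $U$ is finitely presented, and we eliminate it.

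If $U$ has type (A), it is conjugate into some $M_b$. We add the relations identifying $U$ with a conjugate of a subgroup of the factor $M_b$, and use them to eliminate $U$. The relations of each incident edge become a link or reduce to a finite set. An old link with link group in $U$ becomes a family $y[c]y^{-1}=[\bar yc\bar y^{-1}]$, where $c$ runs over an infinite subgroup of $M_b$ and the right side lies in some $M_{b'}$. By Lemma \ref{l:large} we have $b=b'$, and then $\bar y\in M_b$ by almost malnormality. So the whole family can be replaced by the single relation $y=[\bar y]$.

Only the vertex groups of type (R) remain. They are finitely generated relative to their link groups, and $\alpha_1,\dots,\alpha_l$ are conjugations on them. Doing this for every $P_a$ completes the step.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:stable}]
Take the presentation of Lemma \ref{l:pres}, and let $\alpha\in\mc A$. Choose $u_a\in F$ so that $\alpha$ is conjugation by $\bar u_a$ on $P_a$. By Lemma \ref{l:large}, in the tree of $\alpha$ the group $M_b$ fixes a vertex of type (R) or is the stabilizer of a vertex of type (A). So there are $v_b\in F$ and $z_b\in M_b$ such that
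\[
\alpha^{(b)}(g):=\bar v_b^{-1}\alpha(g)\bar v_b\in\langle z_b\rangle g\qquad(g\in M_b).
\]
Thus $\alpha$ is induced by the endomorphism $\widehat\alpha$ of $\widehat H$ given by
\begin{equation}\label{e:hat}
\widehat\alpha|_F=\widetilde\alpha,\qquad \widehat\alpha(c)=u_acu_a^{-1}\quad(c\in P_a),\qquad\widehat\alpha([g])=v_b[\alpha^{(b)}(g)]v_b^{-1}\quad(g\in M_b).
\end{equation}

Consider a link from $P_a$ to $M_b$, and one of its relations $tct^{-1}=[g]$. Modulo this relation, its image under $\widehat\alpha$ reads
\begin{equation}\label{e:link}
y[g]y^{-1}=[\alpha^{(b)}(g)],\qquad\text{where } y=v_b^{-1}\widetilde\alpha(t)u_at^{-1}.
\end{equation}
The element $y$ does not depend on $c$. Since \eqref{e:link} holds in $H$ for infinitely many $g$, we have $\bar y\in M_b$. Add the relation $y=[\bar y]$ to $R_0$, for each link and each $\alpha\in\mc A$. Then \eqref{e:link} follows from $R_0$ and an identity in $M_b$.

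Now enumerate the elements of each $P_a$ and each $M_b$. Let $P_a^k$ be the abstract group generated by the first $k$ elements of $P_a$, subject to the entries of the multiplication table which involve only these. Let $M_b^k$ be the subgroup generated by the first $k$ elements of $M_b$; it is virtually abelian, hence finitely presented. For large $k$, let $W_k$ be the quotient of
\[
F*P_1^k*\dots*P_m^k*M_1^k*\dots*M_p^k
\]
by $R_0$ and by those link relations which involve only these first $k$ elements. Each $W_k$ is finitely presented, and $H$ is the direct limit of the $W_k$.

Take $k$ so large that $M_b^k$ contains all the elements $z_b$ and $\bar y$ belonging to $M_b$, and that $R$ and all the finite sets $\widehat\alpha(R_0)$ die in $W_k$. Then \eqref{e:hat} defines an endomorphism of the displayed free product. By \eqref{e:link} it preserves the link relations of $W_k$, so it descends to $W_k$. Consequently every composition of the maps $\widetilde\alpha$, for $\alpha\in\mc A$, sends $R$ into the kernel of $F\to W_k$.

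Finally, send each generator of $W_k$ to an element of $F$ with the same image in $H$, fixing $S$. Let $R'\subseteq N$ consist of the images of the finitely many relators. The quotient map $F\to F/\llangle R'\rrangle$ factors through $W_k$, so $R'$ is as required.
\end{proof}

\subsection{The Shortening Argument}
We shorten by making every piece of the limiting tree arbitrarily small, so that crude estimates suffice. For Seifert pieces this is a pigeonhole argument.

\begin{lem}\label{l:surface}
Let $Q$ act on a tree $Y$ of Seifert type with finite kernel. Let $p_1,\dots,p_m$ represent the orbits of points whose stabilizers are larger than the kernel. For every finite $B\subseteq Q$ and $\e>0$ there are $f\in\Aut(Q)$, $u_1,\dots,u_m\in Q$ and $y\in Y$ such that $f$ is conjugation by $u_l$ on $Q_{p_l}$, and
\[
d(y,u_lp_l)<\e\quad(1\le l\le m),\qquad d(y,f(b)y)<\e\quad(b\in B).
\]
\end{lem}

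\begin{proof}
Let $\pi\colon\widetilde\Sigma\to Y$ be the map collapsing leaves. Take a transverse arc $J$ of measure less than $1/n$ in the interior of $\Sigma$. From each singularity, cone point and endpoint of $J$, follow every half-leaf until it meets $J$ or another such point. Since leaves are dense, these segments, together with $J$ and $\partial\Sigma$, cut $\Sigma$ into foliated rectangles of width less than $1/n$; see \cite{FLP}. The number of segments is bounded independently of $n$. Subdividing and lifting, we get $Q$--invariant triangulations $\Delta_n$ of $\widetilde\Sigma$ with boundedly many orbits of simplices, in which each simplex has $\pi$--image of diameter less than $1/n$.

Stabilizers of simplices have bounded order, so only finitely many quotient complexes of groups occur. An action on a simply connected complex is determined by its complex of groups \cite[III.$\mc C$.3]{BH}. After passing to a subsequence, there are therefore $f_n\in\Aut(Q)$ and $f_n$--equivariant simplicial isomorphisms $\Phi_n\colon\Delta_1\to\Delta_n$.

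The maps $\Phi_n$ permute the boundary components and cone points of $\widetilde\Sigma$. These fall into finitely many orbits. Their stabilizers are finite or virtually cyclic, and so have finite outer automorphism groups. Pass to a further subsequence on which the permutation of the orbits is constant, as are the induced isomorphisms of stabilizers up to conjugation. Taking its first term as the new $\Delta_1$, we get the following. If $\beta_l$ is the boundary component or cone point over $p_l$, then there is $u_{l,n}\in Q$ such that $\Phi_n(\beta_l)=u_{l,n}\beta_l$ and $f_n$ is conjugation by $u_{l,n}$ on $Q_{p_l}$.

Fix a vertex $v$ of $\Delta_1$ and put $y_n=\pi\Phi_n(v)$. In terms of the edge-path metric on $\Delta_1$,
\[
d(y_n,u_{l,n}p_l)\le d_{\Delta_1}(v,\beta_l)/n,\qquad d(y_n,f_n(b)y_n)\le d_{\Delta_1}(v,bv)/n .
\]
Now take $n$ large.
\end{proof}

\begin{prop}\label{p:short}
Let $(\psi_i\colon F\to\Gamma_i)$ be a divergent sequence which induces an embedding of $H=F/N$ in $\Gamma_\omega$. Suppose that $H$ is not finitely presented and does not split over a subgroup of order at most $2K$. Then there is a finite set $\mc A$ of tame automorphisms such that $\omega$--almost surely the $\mc A$--orbit of $\psi_i$ contains a map $\psi_i'$ with $\|\psi_i'\|\le\frac12\|\psi_i\|$.
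\end{prop}

\begin{proof}
Identify $H$ with its image, and take the covering of Proposition \ref{p:cover}.

\smallskip\noindent\emph{Step 1: Deformations.}
Choose a representative of each orbit of vertices of the skeleton, and let $x_0$ be one of the representative points. Represent each orbit of edges by an edge $e=(p_e,Y_e)$ with $Y_e$ a representative piece. Write $p_e=g_ex_e$, with $g_e\in H$ and $x_e$ a representative point. Following the path in the skeleton from $x_0$ to $hx_0$, we can write any $h\in H$ as
\begin{equation}\label{e:word}
h=a_0\,(g_{e_1}^{-1}b_1g_{e_1'})\,a_1\cdots(g_{e_n}^{-1}b_ng_{e_n'})\,a_n .
\end{equation}
Here $b_l$ stabilizes $Y_{e_l}=Y_{e_l'}$, and $a_l$ fixes $x_{e_l'}=x_{e_{l+1}}$, where $x_{e_0'}$ and $x_{e_{n+1}}$ both mean $x_0$. Fix such an expression for each $s\in S$.

A \emph{deformation} consists of a homomorphism $f_Y\colon H_Y\to\Gamma_\omega$ for each representative piece, and elements $u_e\in\Gamma_\omega$ such that $f_{Y_e}$ is conjugation by $u_e$ on the edge stabilizer $H_e$. It defines a homomorphism $f\colon H\to\Gamma_\omega$: in \eqref{e:word}, replace each $b_l$ by $u_{e_l}^{-1}f_Y(b_l)u_{e_l'}$, where $Y=Y_{e_l}$. This is well defined because it respects the edge relations of the quotient graph of groups. Up to conjugation, $f$ is the identity on the stabilizer of each point vertex and is $f_Y$ on $H_Y$. If the letters used lie in $\Gamma_\lambda$, the triangle inequality in $T_\omega$ gives
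\begin{equation}\label{e:cost}
d(x_0,f(h)x_0)\le\sum_{l=1}^n d\big(u_{e_l}p_{e_l},\,f_{Y_{e_l}}(b_l)\,u_{e_l'}p_{e_l'}\big).
\end{equation}

Suppose that $(f_Y',u_e')$ is a deformation with $f'_Y\in\Aut(H_Y)$ and $u'_e\in H_{Y_e}$. Then $f\circ f'$ is defined by the deformation $(f_Y\circ f_Y',\,f_{Y_e}(u_e')u_e)$. In particular $f'$ has an inverse, and is an automorphism of $H$.

\smallskip\noindent\emph{Step 2: Linear pieces.}
Let $Y=\ell_g\cap T$ be a representative linear piece, and let $z\in Z(g)$ be a non-zero power of $g$. Identify $\ell_g$ with $\R$, so that $0$ is the center of a reflection in $H_Y$ if there is one. Then $h\in H_Y$ acts by $t\mapsto\pm t+v(h)$, and $hzh^{-1}=z^{\pm1}$ with the same sign. The numbers $v(h)$ form the translation group $\Lambda$ of $H_Y$, which is free abelian of finite rank. For a homomorphism $\theta\colon\Lambda\to\Z_\omega$ put
\[
f_Y(h)=z^{2\theta(v(h))}h .
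\]
This is a homomorphism, since $v(hh')=v(h)\pm v(h')$. It is the identity on the kernel of the action on $\ell_g$, and that kernel centralizes $z$. If $p$ is the center of a reflection, then $f_Y$ is conjugation by $z^{\theta(2p)}$ on the stabilizer of $p$.

For an edge $e$ at $Y$, put $u_e=z^{\theta(2p_e)}$ if $H_e$ contains a reflection. Otherwise put $u_e=z^{k_e}$, with $k_e\in\Z_\omega$ arbitrary. Do this for all linear pieces, and put $f_Y=\mathrm{id}$ and $u_e=1$ at Seifert pieces. List the $k_e$, and the values of the maps $\theta$ on bases of the groups $\Lambda$, as a vector $k\in\Z_\omega^r$. We obtain homomorphisms $f_k\colon H\to\Gamma_\omega$, where $f_0$ is the inclusion. For $a\in\Z^r$ the map $f_a$ is an automorphism of $H$, and since $f_Y(z)=z$ we have
\begin{equation}\label{e:add}
f_k\circ f_a=f_{k+a}\qquad(k\in\Z_\omega^r,\ a\in\Z^r).
\end{equation}

By Lemma \ref{l:arcs}(1) we can choose each $\theta$ so that $z^{\theta(v)}$ translates $\ell_g$ by $-v/2$ for $v$ in the basis, hence for all $v\in\Lambda$. We can also choose $k_e$ so that $z^{k_e}p_e=0$. Call the resulting vector $k^*$. For this choice $f_Y(H_Y)$ fixes $0$, and $u_ep_e=0$ for every edge $e$ at $Y$. So linear pieces contribute nothing to \eqref{e:cost}.

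\smallskip\noindent\emph{Step 3: Seifert pieces.}
Apply Lemma \ref{l:surface} to each representative Seifert piece, with the points $p_e$ among the $p_l$, and with $B$ containing the letters $b_l$ from that piece in the expressions for $S$. Taking $f_Y=\mathrm{id}$ and $u_e=1$ at linear pieces, we get an automorphism $\sigma$ of $H$. For $f=f_{k^*}\circ\sigma$ and $h\in S$, every term of \eqref{e:cost} is less than $3\e$. So for small $\e$,
\begin{equation}\label{e:small}
\max_{s\in S}d(x_0,f(s)x_0)<\tfrac12 .
\end{equation}

Let $\mc A$ consist of $\sigma$ and the $f_a$ with $\pm a$ a standard basis vector of $\Z^r$. These automorphisms are tame, by Proposition \ref{p:cover}, with the skeleton as their tree. The points have type (R). The Seifert pieces and the linear pieces with finitely generated stabilizer have type (F), and the other linear pieces have type (A). A finite subgroup fixes a point of some piece $Y$, and each $f_Y$ used is a conjugation on every point stabilizer in $H_Y$. So the members of $\mc A$ are conjugations on finite subgroups.

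\smallskip\noindent\emph{Step 4: Returning to the sequence.}
Fix lifts to $F$ of the elements $z$ and of the letters in the expressions for $S$. The formula for $f_k(s)$ is then a word in these lifts whose exponents depend affinely on $k$. Evaluating it under $\psi_i$ defines a map $\psi_{i,k}\colon F\to\Gamma_i$ for each $k\in\Z^r$. For any sequence $(k_i)$, the maps $\psi_{i,k_i}$ induce $f_{(k_i)}$.

For $\omega$--almost every $i$ we have $\psi_{i,0}=\psi_i$ and
\[
\psi_{i,k}\circ\widetilde{f_a}=\psi_{i,k+a}\qquad\text{for all $k\in\Z^r$ and all $\pm a$ in the standard basis.}
\]
Otherwise a sequence $(k_i)$ of exceptions would contradict \eqref{e:add}. For these $i$, every $\psi_{i,k}$ lies in the $\mc A$--orbit of $\psi_i$. So does $\psi_i'=\psi_{i,k_i^*}\circ\widetilde\sigma$. The sequence $(\psi_i')$ induces $f$, and \eqref{e:small} gives $\lim^\omega\|\psi_i'\|/\lambda_i<\frac12$.
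\end{proof}

\section{Reduction to non-divergent sequences}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Suppose that $\mc G$ is not equationally noetherian. Take $H=F/N$ and $(\phi_j)$ from Proposition \ref{p:max}, with $m=2K$. The group $H$ has countably many automorphisms and countably many finite subgroups. Enumerate the tame automorphisms, and let $\mc A_j$ consist of the first $j$ of them. Choose a finite set $R_j\subseteq N$ which contains the first $j$ elements of $N$ and, for each $\alpha\in\mc A_j$, relations expressing that
\begin{enumerate}[(a)]
\item $\widetilde\alpha\circ\widetilde{\alpha^{-1}}$ fixes each $s\in S$;
\item $\widetilde\alpha$ acts by a conjugation on fixed lifts of the elements of $D$, for each of the first $j$ finite subgroups $D$.
\end{enumerate}
Let $R_j'$ be given by Proposition \ref{p:stable} for $\mc A_j$ and $R_j$. After passing to a subsequence, we may assume that $\phi_j$ kills $R_j'$.

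Let $\mc O_j$ be the $\mc A_j$--orbit of $\phi_j$. Every $\chi\in\mc O_j$ kills $R_j$. By (a), we have $\chi=(\chi\circ\widetilde\alpha)\circ\widetilde{\alpha^{-1}}$ for $\alpha\in\mc A_j$, so if $\chi\circ\widetilde\alpha$ kills $N$ then so does $\chi$. By induction along the orbit, no member of $\mc O_j$ kills $N$. In the same way (b) shows that every member is conjugate to $\phi_j$ on each of the first $j$ finite subgroups.

Choose $\psi_j\in\mc O_j$ with
\[
\|\psi_j\|\le1+\inf\{\|\chi\|\mid\chi\in\mc O_j\}.
\]
The sequence $(\psi_j)$ induces a homomorphism $\psi\colon H\to\Gamma_\omega$ which does not lift. By Proposition \ref{p:max}(2), $\psi$ is injective, so the limit map of $(\psi_j)$ is $F\to H$. No $\psi_j$ factors through it. By the hypothesis of the theorem, $(\psi_j)$ is therefore divergent.

Proposition \ref{p:short} now gives a finite set $\mc A$ of tame automorphisms, and $\mc A\subseteq\mc A_j$ for all large $j$. So $\omega$--almost surely $\mc O_j$ contains a map $\psi_j'$ with $\|\psi_j'\|\le\frac12\|\psi_j\|$. The choice of $\psi_j$ then forces $\|\psi_j\|\le2$, which contradicts divergence.
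\end{proof}

\begin{proof}[Proof of Corollary \ref{c:free}]
Let each free product act on the Bass--Serre tree of a star of groups with trivial central group and trivial edge groups. This is a uniformly acylindrically hyperbolic family. Consider a non-divergent sequence with limit group $L$. After conjugating, the generators have images of bounded syllable length $\omega$--almost surely, so they involve boundedly many factors. Hence $L$ lies in a free product $Q_1*\dots*Q_n\le\Gamma_\omega$, where each $Q_a$ is a finitely generated subgroup of an ultraproduct of factors. The inclusion of each $Q_a$ lifts by assumption, so the inclusion of $L$ lifts. Now apply Theorem \ref{t:main}.
\end{proof}

\section{Relatively hyperbolic groups}\label{s:relhyp}

Let $\Gamma$ be hyperbolic relative to $P_1,\dots,P_n$, with finite relative presentation $\langle A,P_1,\dots,P_n\mid R\rangle$. We use two results of Osin. First, the Cayley graph $X$ of $\Gamma$ with respect to $A\sqcup P_1\sqcup\dots\sqcup P_n$ is hyperbolic \cite[Theorem 1.7]{Osi06}, and the action on it is acylindrical \cite[Proposition 5.2]{Osi16}. Second, there is $c$ such that every word of length $m$ in this alphabet which is trivial in $\Gamma$ bounds a van Kampen diagram with at most $cm$ edges. Each cell is labeled by an element of $R$ or by a relation in a single $P_a$. This follows from the linear relative isoperimetric inequality and \cite[Lemma 2.15]{Osi06}.

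\begin{proof}[Proof of Theorem \ref{t:relhyp}]
Let $L\le\Gamma_\omega$ be the limit group of a sequence which is non-divergent for the action on $X$. By Theorem \ref{t:main}, it suffices to show that the inclusion of $L$ lifts. After conjugating, the generators have images of bounded length in $X$. So $L$ lies in the subgroup $W$ generated by $A$ and the ultrapowers $(P_a)_\omega$.

We claim that $W=\langle A,(P_1)_\omega,\dots,(P_n)_\omega\mid R\rangle$. A word which is trivial in $W$ is represented by words of one fixed length which are $\omega$--almost surely trivial in $\Gamma$. These bound diagrams of bounded size. Almost surely the diagrams have the same underlying complex, the same $A$--labels and $R$--cells, and the same index $a$ on each peripheral edge and cell. Taking the ultraproduct of the labels gives a diagram for the original word, which proves the claim.

Choose finitely generated subgroups $Q_a\le(P_a)_\omega$ containing the letters which occur in $R$ and in words for the generators of $L$. Put $W_0=\langle A,Q_1,\dots,Q_n\mid R\rangle$. Each $Q_a$ embeds in $W_0$, since it embeds in $W$. By the claim, $W$ is obtained from $W_0$ by amalgamating each $(P_a)_\omega$ along $Q_a$. Thus $L\le W_0\le W$. The inclusion of $Q_a$ lifts because $P_a$ is equationally noetherian. By Lemma \ref{l:lift} the inclusion of $W_0$ lifts, and hence so does that of $L$.
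\end{proof}

\end{document}
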